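\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main-thm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\me}{\mathsf{e}}
\newcommand{\ml}{\mathsf{l}}
\newcommand{\smod}{\mathsf{mod}\text{-}}
\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\fg}{\textup{\textsf{Fg}}}
\newcommand{\evl}{{\operatorname{env}}}
\newcommand{\opp}{{\mathsf{op}}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
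\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\res}{\mathsf{res}}

\begin{document}

\title[Arrow removal]{Arrow removal and restriction of Hochschild cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Erdmann,
Psaroudakis and Solberg that removing arrows which occur in no relation
does not affect Gorensteinness, the singularity category or the
condition \fg{}. The argument for \fg{} comes down to one identity
between cochains and makes no use of Gorensteinness.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction and the main result}

In \cite{GPS} Green, Psaroudakis and Solberg introduced arrow removal
as a tool for bounding finitistic dimensions. Erdmann, Psaroudakis and
Solberg \cite{EPS} then proved that it leaves Gorensteinness, the
singularity category and the finite generation condition \fg{}
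unchanged. Their proof and the later ones rest on general comparison
theories, and in \cite{EPS} most of the work goes into \fg{}. This
suggests the following.

\begin{problem}
Deduce these invariance results directly from the definitions.
\end{problem}

Let $k$ be any field and let $\Lambda=kQ/I$, with $Q$ a finite quiver
and $I$ an admissible ideal. Let $a_1,\dots,a_r$, with $r\geq1$, be
distinct arrows, and suppose that $I$ has a generating set $R$ in which
none of them occurs. We then call
$\Gamma=\Lambda/\langle a_1,\dots,a_r\rangle$ an \emph{arrow removal}
of $\Lambda$. The algebra $\Gamma$ is also a subalgebra of $\Lambda$,
and $\me\colon\smod\Lambda\to\smod\Gamma$ denotes the restriction
functor. Following \cite{PSS,EPS}, we say that $\me$ is a
\emph{$t$-eventually homological isomorphism} if $t$ is the least
integer such that
$\Ext^n_\Lambda(M,N)\cong\Ext^n_\Gamma(\me M,\me N)$ for all $n>t$ and
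all $M$ and $N$. The remaining notions are recalled in
Sections~\ref{sec:gor} and~\ref{sec:fg}.

\begin{main-thm}[\cite{EPS}]
For every arrow removal $\Gamma$ of $\Lambda$ we have:
\begin{enumerate}[\rm(i)]
\item Restriction $\me\colon\smod\Lambda\to\smod\Gamma$ is a
  $1$-eventually homological isomorphism.
\item If one of $\Lambda$ and $\Gamma$ is Gorenstein, then so is the
  other.
\item Restriction induces a triangle equivalence
  $\Dsg(\Lambda)\to\Dsg(\Gamma)$.
\item If one of $\Lambda$ and $\Gamma$ satisfies \fg{}, then so does
  the other.
\end{enumerate}
\end{main-thm}

The Main Theorem of \cite{EPS} is the case $r=1$. Several arrows
$a_i\colon e_i\to f_i$ are treated there under the extra hypothesis
that $\Hom_\Lambda(e_i\Lambda,f_j\Lambda)=0$ for all $i,j$, which we do
not need.

The simplification lies mainly in (iv). The proof in \cite{EPS} builds
a cleft extension for the enveloping algebras and compares the actions
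on $\Ext$-groups through diagrams of Yoneda extensions. It then
combines (ii) with the theorem that \fg{} implies Gorensteinness, so as
to identify the two Hochschild cohomology rings in high degrees, and
ends with a transfer theorem from \cite{PSS}. We do not identify the
rings at all. The condition \fg{} says that $\HH^*(\Lambda,X)$ is a
noetherian $\HH^*(\Lambda)$-module for each simple bimodule $X$, and
this depends only on the operators by which the ring acts. Restriction
of cochains identifies $\HH^{\geq2}(\Lambda,X)$ with
$\HH^{\geq2}(\Gamma,X)$, and the formula for the cup product shows that
the two rings act on this space by the same operators.

The theorem has since been recovered in more general settings. Qin, Xu,
Zhang and Zhou \cite{QXZZ} obtain it from their theory of bounded
extensions. These give singular equivalences of Morita type with level,
and such equivalences preserve \fg{} between Gorenstein algebras by a
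theorem of Skarts{\ae}terhagen \cite{Ska}. Kostas \cite{Kos} obtains
(ii) and (iii) from cleft extensions with a perfect nilpotent
endofunctor. Han, Qin and Wang \cite{HQW} transfer Gorensteinness and
\fg{} along singular equivalences of $3$-adjoint type. None of these
results is used here; we assume only textbook facts about $\Ext$ and
Hochschild cohomology.

Our ingredients have earlier sources, although we prove each of them.
The closest work is that of Cibils, Lanzilotta, Marcos and Solotar
\cite{CLMS}. They describe $\Lambda$ as a tensor algebra, give the
sequence \eqref{eq:tensor}, and compare Hochschild cohomology groups by
means of Kaygun's Jacobi--Zariski sequence. The map $\rho$ of
Section~\ref{sec:fg} is the Hochschild projection morphism of Assem,
Gatica, Schiffler and Taillefer \cite{AGST}. The reduction to simple
bimodules comes from \cite{EHSST,Sol}, and noetherian modules of this
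kind are used for separable equivalences by Linckelmann \cite{Lin} and
Bergh \cite{Ber}. The arguments for (ii) and (iii) are stripped-down
forms of those in \cite{PSS} and \cite{EPS,QXZZ}. What we contribute is
the proof of Theorem~\ref{thm:fg}, together with the direct route from
the quiver to all four statements.

Section~\ref{sec:tensor} fixes notation and shows that two bimodules
attached to an arrow removal are projective. In Section~\ref{sec:res}
we restrict cochains and deduce (i). Parts (ii) and (iii) are proved in
Section~\ref{sec:gor}, and part (iv) in Section~\ref{sec:fg}.

\section{Tensor algebras and arrow removals}\label{sec:tensor}

Modules over a finite dimensional algebra are finite dimensional right
modules unless stated otherwise, and bimodules over it are finite
dimensional. Paths are composed from left to right, vertices are
identified with trivial paths, and $\otimes$ means $\otimes_k$.

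\subsection{Hochschild cochains}
Let $A$ be a finite dimensional algebra, let
$A^\evl=A^\opp\otimes A$, and let $B(A)$ be the bar resolution of $A$,
with terms $B_n(A)=A\otimes A^{\otimes n}\otimes A$. For a bimodule $X$,
the space $\HH^*(A,X)=\Ext^*_{A^\evl}(A,X)$ is the cohomology of
$\Hom_{A^\evl}(B(A),X)$. An $n$-cochain is thus a linear map
$A^{\otimes n}\to X$. The cup product
\begin{equation}\label{eq:cup}
(u\smile v)(x_1,\dots,x_{m+n})=u(x_1,\dots,x_m)\,v(x_{m+1},\dots,x_{m+n})
\end{equation}
makes $\HH^*(A)=\HH^*(A,A)$ a graded commutative ring \cite{Ger}. It
makes $\HH^*(A,X)$ a module over this ring, functorially in $X$.

For modules $M$ and $N$, the space $\Hom_k(M,N)$ is a bimodule by
$(x\phi y)(m)=\phi(mx)y$. Since $M\otimes_AB(A)$ is a projective
resolution of $M$, the tensor--Hom adjunction gives the classical
isomorphism \cite[Chapter~IX]{CE}
\begin{equation}\label{eq:ext}
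\Ext^*_A(M,N)\cong\HH^*(A,\Hom_k(M,N)).
\end{equation}

\subsection{Tensor algebras arising from arrow removals}
From now on $\Gamma$ is an arrow removal of $\Lambda$ for the arrows
$a_i\colon e_i\to f_i$, with projection $\pi\colon\Lambda\to\Gamma$ and
$L=\Ker\pi$. Let $Q'$ be $Q$ without these arrows. Sending the $a_i$ to
zero defines a retraction $kQ\to kQ'$ which fixes $R$. Hence $\Gamma$
is the admissible quotient $kQ'/\langle R\rangle$, and the inclusion
$kQ'\subseteq kQ$ induces a section of $\pi$. We use it to write
$\Lambda=\Gamma\oplus L$.

As $L\subseteq\rad\Lambda$, the two algebras have the same simple
modules $S_i$, indexed by the vertices. They also have the same simple
bimodules, namely the one-dimensional spaces $\Hom_k(S_i,S_j)$. Put
$S=\bigoplus_iS_i=\Lambda/\rad\Lambda=\Gamma/\rad\Gamma$.

The next lemma is essentially \cite[Theorems~2.5 and~3.5]{CLMS}.

\begin{lem}\label{lem:proj}
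\begin{enumerate}[\rm(a)]
\item $L$ is a projective $\Gamma$-bimodule. In particular $\Lambda$ is
  projective as a left and as a right $\Gamma$-module.
\item The kernel $K$ of the multiplication
  $\mu\colon\Lambda\otimes_\Gamma\Lambda\to\Lambda$ is a projective
  $\Lambda$-bimodule.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\bigoplus_{i=1}^r\Gamma e_i\otimes f_i\Gamma$, and write $P^n$
for its $n$-th tensor power over $\Gamma$. The tensor algebra
$\bigoplus_{n\geq0}P^n$ maps to $\Lambda$ by the inclusion of $\Gamma$
and $e_i\otimes f_i\mapsto a_i$. Since $R\subseteq kQ'$, the reverse
assignment $a_i\mapsto e_i\otimes f_i$ respects the relations and
defines an inverse. So $\Lambda=\bigoplus_{n\geq0}P^n$ and
$L=\bigoplus_{n\geq1}P^n$.

(a) The bimodule $P$ is projective. So are all $P^n$ with $n\geq1$,
because
$(\Gamma\otimes\Gamma)\otimes_\Gamma(\Gamma\otimes\Gamma)\cong
\Gamma\otimes\Gamma\otimes\Gamma$ is a free bimodule.

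(b) Consider the sequence of $\Lambda$-bimodules
\begin{equation}\label{eq:tensor}
0\to\Lambda\otimes_\Gamma P\otimes_\Gamma\Lambda
\xrightarrow{\ \delta\ }\Lambda\otimes_\Gamma\Lambda
\xrightarrow{\ \mu\ }\Lambda\to0,
\end{equation}
where $\delta(x\otimes p\otimes y)=xp\otimes y-x\otimes py$. In tensor
degree $n$ its terms are direct sums of $n$, $n+1$ and one copies of
$P^n$. There $\mu$ adds the coordinates, and
\[
\delta(w_1,\dots,w_n)=(-w_1,\ w_1-w_2,\ \dots,\ w_{n-1}-w_n,\ w_n).
\]
Thus \eqref{eq:tensor} is exact, and
$K\cong\bigoplus_{i=1}^r\Lambda e_i\otimes f_i\Lambda$ is projective.
\end{proof}

\section{Restriction and eventually homological isomorphisms}\label{sec:res}

For a $\Lambda$-bimodule $X$, a cochain $\Lambda^{\otimes n}\to X$ can
be restricted to $\Gamma^{\otimes n}$. This defines a map of complexes,
which we denote by $\res$. The following should be compared with the
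proof of \cite[Theorem~4.6]{CLMS}.

\begin{prop}\label{prop:res}
For every $\Lambda$-bimodule $X$, the map
\[
\res\colon\HH^n(\Lambda,X)\to\HH^n(\Gamma,X)
\]
is surjective for $n=1$ and bijective for $n\geq2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:proj}(a), the complex
$\Lambda\otimes_\Gamma B(\Gamma)\otimes_\Gamma\Lambda$ is a resolution
of $\Lambda\otimes_\Gamma\Lambda$. Its terms are the free bimodules
$\Lambda\otimes\Gamma^{\otimes n}\otimes\Lambda$, and its inclusion in
$B(\Lambda)$ lifts $\mu$. Therefore
$\Ext^n_{\Lambda^\evl}(\Lambda\otimes_\Gamma\Lambda,X)=\HH^n(\Gamma,X)$
and $\mu^*=\res$. The long exact sequence of
$0\to K\to\Lambda\otimes_\Gamma\Lambda\to\Lambda\to0$ now reads
\[
\Ext^{n-1}_{\Lambda^\evl}(K,X)\to\HH^n(\Lambda,X)
\xrightarrow{\ \res\ }\HH^n(\Gamma,X)\to\Ext^n_{\Lambda^\evl}(K,X),
\]
and $K$ is projective by Lemma~\ref{lem:proj}(b).
\end{proof}

Part (i) of the Main Theorem is a special case.

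\begin{cor}\label{cor:ehi}
The functor $\me$ is a $1$-eventually homological isomorphism.
\end{cor}

\begin{proof}
Taking $X=\Hom_k(M,N)$ and using \eqref{eq:ext}, we get
$\Ext^n_\Lambda(M,N)\cong\Ext^n_\Gamma(\me M,\me N)$ for $n\geq2$. This
fails for $n=1$, because $\dim_k\Ext^1_\Lambda(S,S)$ and
$\dim_k\Ext^1_\Gamma(S,S)$ count the arrows of $Q$ and of $Q'$.
\end{proof}

\section{Gorenstein algebras and singular equivalences}\label{sec:gor}

A finite dimensional algebra $A$ is \emph{Gorenstein} if the injective
dimensions $\id A_A$ and $\id{}_AA$ are finite. Its \emph{singularity
category} $\Dsg(A)$ is the Verdier quotient of $\mathsf{D}^b(\smod A)$
by the bounded complexes of projective modules \cite{Buc}. We prove
parts (ii) and (iii) of the Main Theorem in turn.

\subsection{Gorenstein algebras}

\begin{cor}
The algebra $\Lambda$ is Gorenstein exactly when $\Gamma$ is.
\end{cor}

\begin{proof}
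For $n\geq1$, Corollary~\ref{cor:ehi} gives
\[
\id\Lambda_\Lambda\leq n\iff\Ext^{n+1}_\Lambda(S,\Lambda)=0
\iff\Ext^{n+1}_\Gamma(S,\Lambda)=0\iff\id\Lambda_\Gamma\leq n.
\]
Moreover $\id\Lambda_\Gamma=\id\Gamma_\Gamma$, since $\Lambda_\Gamma$
is projective and has $\Gamma$ as a direct summand. For left modules,
apply this to the arrow removal $\Gamma^\opp$ of $\Lambda^\opp$.
\end{proof}

\subsection{Singularity categories}

\begin{cor}
The functors $\me$ and $\ml=-\otimes_\Gamma\Lambda$ induce mutually
quasi-inverse triangle equivalences between $\Dsg(\Lambda)$ and
$\Dsg(\Gamma)$.
\end{cor}

\begin{proof}
Both functors are exact and preserve projectives, by
Lemma~\ref{lem:proj}(a). So they induce triangle functors between the
singularity categories. The sequences
$0\to\Gamma\to\Lambda\to L\to0$ and
$0\to K\to\Lambda\otimes_\Gamma\Lambda\to\Lambda\to0$ split as
sequences of left modules over $\Gamma$ and $\Lambda$, respectively.
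For bounded complexes $Y$ over $\Gamma$ and $Z$ over $\Lambda$ they
therefore give natural exact sequences
\[
0\to Y\to\me\ml Y\to Y\otimes_\Gamma L\to0,\qquad
0\to Z\otimes_\Lambda K\to\ml\me Z\to Z\to0.
\]
Tensoring any module with a projective bimodule gives a projective
module, as $M\otimes_A(A\otimes A)\cong M\otimes A$. By
Lemma~\ref{lem:proj}, the complexes $Y\otimes_\Gamma L$ and
$Z\otimes_\Lambda K$ thus vanish in the singularity categories. Hence
$Y\to\me\ml Y$ and $\ml\me Z\to Z$ become natural isomorphisms.
\end{proof}

\section{Restriction and the \texorpdfstring{\fg{}}{Fg} condition}\label{sec:fg}

Let $A$ be $\Lambda$ or $\Gamma$. The condition \fg{} of
\cite{EHSST,Sol} requires that the ring $\HH^*(A)$ is noetherian and
that $\Ext^*_A(S,S)$ is finitely generated over it. The action is given
by $S\otimes_A-$ and Yoneda composition. It does not matter on which
side one composes, as the two actions agree up to sign
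\cite[Theorem~1.1]{SS}.

Under \eqref{eq:ext} this action is the cup product, up to signs that
depend only on degrees and so do not affect finite generation. Indeed,
a cocycle $u\colon A^{\otimes m}\to A$ is lifted by the maps
$\tilde u\colon B_{m+n}(A)\to B_n(A)$,
\[
x_0\otimes\dots\otimes x_{m+n+1}\longmapsto
x_0u(x_1,\dots,x_m)\otimes x_{m+1}\otimes\dots\otimes x_{m+n+1},
\]
which commute with the differentials up to the sign $(-1)^m$. The
adjunction behind \eqref{eq:ext} turns precomposition with
$S\otimes_A\tilde u$ into $v\mapsto v\circ\tilde u=u\smile v$.

We first restate \fg{} as a single condition; compare
\cite{EHSST} and \cite[Proposition~5.7]{Sol}.

\begin{lem}\label{lem:fg}
The algebra $A$ satisfies \fg{} if and only if $\HH^*(A,X)$ is a
noetherian $\HH^*(A)$-module for every simple bimodule $X$.
\end{lem}

\begin{proof}
The bimodule $\Hom_k(S,S)$ is the direct sum of all the simple
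bimodules. So if \fg{} holds, then by \eqref{eq:ext} each $\HH^*(A,X)$
with $X$ simple is finitely generated over a noetherian ring.

Conversely, a short exact sequence $0\to X'\to X\to X''\to0$ of
bimodules gives an exact sequence of $\HH^*(A)$-modules
\[
\HH^*(A,X')\to\HH^*(A,X)\to\HH^*(A,X'').
\]
By induction on $\dim_kX$, the module $\HH^*(A,X)$ is noetherian for
every bimodule $X$. The cases $X=A$ and $X=\Hom_k(S,S)$ give \fg{}.
\end{proof}

We can now prove part (iv) of the Main Theorem.

\begin{thm}\label{thm:fg}
The condition \fg{} holds for $\Lambda$ exactly when it holds for
$\Gamma$.
\end{thm}

\begin{proof}
Let $\rho$ be the composite
\[
\HH^*(\Lambda,\Lambda)\xrightarrow{\ \res\ }\HH^*(\Gamma,\Lambda)
\xrightarrow{\ \pi_*\ }\HH^*(\Gamma,\Gamma).
\]
It is surjective in positive degrees, by Proposition~\ref{prop:res} and
because $\pi$ splits as a map of $\Gamma$-bimodules.

Fix a simple bimodule $X$. Since $LX=0$, every $\lambda\in\Lambda$ acts
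on $X$ as $\pi(\lambda)$ does. Formula \eqref{eq:cup} therefore gives
\begin{equation}\label{eq:key}
\res(u\smile v)=\rho(u)\smile\res(v)\qquad
\text{for } u\in\HH^*(\Lambda),\ v\in\HH^*(\Lambda,X).
\end{equation}
By Proposition~\ref{prop:res} we may use $\res$ to identify
$\HH^{\geq2}(\Lambda,X)$ and $\HH^{\geq2}(\Gamma,X)$ with one vector
space $V$. By \eqref{eq:key} and the surjectivity of $\rho$, the
positive parts of $\HH^*(\Lambda)$ and $\HH^*(\Gamma)$ act on $V$ by
the same set of operators. Their degree zero parts act by scalars,
since $\dim_kX=1$. Thus $V$ has the same submodules over the two rings.

Finally, $V$ is a submodule of finite codimension in both
$\HH^*(\Lambda,X)$ and $\HH^*(\Gamma,X)$. So one of these modules is
noetherian if and only if the other is, and Lemma~\ref{lem:fg} applies.
\end{proof}

By Proposition~\ref{prop:res}, the kernel of $\rho$ in degree $n\geq2$
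is $\HH^n(\Gamma,L)$. Gorensteinness serves in \cite{EPS} to remove
such terms in high degrees. In the proof above the kernel acts as zero,
so its size is irrelevant. Our closing example shows that it can be
nonzero in all these degrees.

\begin{exam}
Let $\Lambda=kQ/\langle bx,bc,x^2,xc\rangle$, where $Q$ is the quiver
\[
\xymatrix{
1\ar[r]^b\ar@/_1.3pc/[rr]_a & 2\ar@(ul,ur)^x\ar[r]^c & 3
}
\]
and remove $a$. Then $L=ka\cong\Hom_k(S_1,S_3)$. Over $\Gamma$, the
first syzygy of $S_1$ is $S_2$, and all later ones are $S_2\oplus S_3$.
Hence $\HH^n(\Gamma,L)\cong\Ext^n_\Gamma(S_1,S_3)\cong k$ for every
$n\geq2$, and $\rho$ is not injective in any of these degrees.
\end{exam}

\end{document}
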